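\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of the Stability Boundary for Period-One Orbits of the piecewise smooth Ghil--Zaliapin--Thompson ENSO model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The piecewise smooth Ghil--Zaliapin--Thompson model is a scalar delay differential equation with relay feedback and sinusoidal forcing. Bolduc-St-Aubin and Humphries found the torus and fold bifurcation curves on which its period-one orbits lose stability. We give a short, self-contained proof of their theorem. The orbit depends affinely on a suitably chosen parameter, so its existence reduces to one inequality. Its stability is governed by an exact recurrence for consecutive zeros, which adapts a half-period map of Ryan, Keane and Amann. The characteristic equation is then a trinomial for every delay, and one winding number locates its roots relative to the unit circle. The argument also justifies the passage from Floquet multipliers to nonlinear stability.
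\end{abstract}

\section{Introduction}

The subject of this paper is the delay differential equation
\be\label{eq:ps}
h'(t)=-\sign(h(t-\tau))+c\cos(2\pi t),
\ee
known as the \emph{piecewise smooth GZT} (psGZT) model \cite{BH}. It is the limit as $\kappa\to\infty$ of
\[
h'(t)=-\tanh(\kappa h(t-\tau))+c\cos(2\pi t),
\]
which Ghil, Zaliapin and Thompson \cite{GZT} proposed for the El Ni\~no--Southern Oscillation (ENSO), and whose bifurcations were computed numerically in \cite{KKP}. Here $h$ is a thermocline depth anomaly, $\tau$ is the travel time of oceanic waves, and $c$ measures the seasonal cycle.

When $c$ is large, \eqref{eq:ps} has a stable orbit of period one. The main theorem of Bolduc-St-Aubin and Humphries \cite[Theorem~4.5]{BH} says where this stability ends: on an explicit torus bifurcation curve if $\tau>\frac12$, and on a fold curve for most smaller delays. Their proof has three stages. The orbits are constructed by tracking their extrema, in several cases for the delay and the phase. Perturbations are followed over a full period, which gives two pairs of coupled recurrences and two families of characteristic polynomials. Finally, the roots of modulus one are found for each family by trigonometric elimination, and the resulting bifurcations are compared to find the first.

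We replace these stages by one monotonicity argument, one integration between consecutive zeros, and one winding number. No result of \cite{BH} is assumed. Beyond calculus, we use only the argument principle and the principle of linearized stability for smooth finite-dimensional maps.

Several of the ideas have a history. Prescribing the output of a relay and then checking its consistency is classical \cite{Tsypkin}, and the reduction of delayed relay systems to finite-dimensional maps is well established \cite{FFS,Sieber,IRA}. Closest to our approach is the work of Ryan, Keane and Amann \cite{RKA} on the variant of \eqref{eq:ps} with square-wave forcing. They used the half-period map on the zeros, which is affine in their setting, and obtained its bifurcation threshold. We borrow that map. The stability criterion for the resulting trinomial is due to Levin and May \cite{LM} (see also \cite{Kuruklis}), and we include a proof by the Nyquist winding argument. Our contribution is to carry this approach over to sinusoidal forcing, and to combine it with a parametrization of the orbits that makes their existence easy to decide.

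In Section~\ref{sec:ivp} we derive the recurrence for the zeros. Section~\ref{sec:po} gives the period-one orbits and (in Theorem~\ref{thm:exist}) their region of existence. In Section~\ref{sec:stab} we find their Floquet multipliers, state the main result as Theorem~\ref{thm:main}, and compare our formulas with those of \cite{BH,RKA}. The two theorems are proved in Appendix~\ref{sec:proofs}.

\section{Initial Value Problems}\label{sec:ivp}

Throughout, $c>0$, $\tau>0$ and, as in \cite[Theorem~4.5]{BH}, $2\tau\notin\N$. We encode the delay by
\be\label{eq:mu}
m=\lfloor2\tau\rfloor,\qquad \sigma=(-1)^m,\qquad
u=2\pi\tau-(m+\tfrac12)\pi\in(-\tfrac\pi2,\tfrac\pi2).
\ee

A solution of \eqref{eq:ps} is a continuous function on $[t_0-\tau,\infty)$ which satisfies the integrated equation for $t\geq t_0$. Integrating over successive intervals of length $\tau$ shows that each continuous initial function on $[t_0-\tau,t_0]$ gives exactly one solution. Only its value at $t_0$ and its sign enter the integration, so it is natural to follow the zeros.

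\begin{prop}\label{prop:rec}
Let $z_n<z_{n+1}$ be zeros of a solution $h$, with $z_n\geq t_0$. Suppose that $h$ has a single zero $z_{n-m}$ in $(z_n-\tau,z_{n+1}-\tau)$, at which its sign changes to $(-1)^{n-m}$. Then the angles $\phi_j=2\pi z_j-j\pi$ satisfy
\be\label{eq:rec}
f(\phi_{n+1})+f(\phi_n)=2\sigma(\phi_{n-m}+u),
\qquad\text{where } f(\phi)=\sigma\phi+c\sin\phi.
\ee
\end{prop}

\begin{proof}
On $(z_n,z_{n+1})$ the feedback term equals $(-1)^{n-m}$ before the time $z_{n-m}+\tau$, and has the opposite value afterwards. Integrating \eqref{eq:ps} over this interval gives
\[
0=(-1)^{n-m}(2z_{n-m}+2\tau-z_n-z_{n+1})+\frac{c}{2\pi}\bigl(\sin(2\pi z_{n+1})-\sin(2\pi z_n)\bigr).
\]
After multiplication by $2\pi(-1)^n$ this reads
\[
0=\sigma(2\phi_{n-m}+2u-\phi_n-\phi_{n+1})-c(\sin\phi_{n+1}+\sin\phi_n).\qedhere
\]
\end{proof}

\section{Periodic Orbits}\label{sec:po}

In the terminology of \cite{BH}, a \emph{symmetric 1:1-periodic orbit with phase $\alpha$} is a solution on $\R$ with $h(t+\frac12)=-h(t)$ and $h(\alpha)=0$, which is positive on $(\alpha,\alpha+\frac12)$ apart from at most finitely many zeros. Any such zeros are called \emph{degenerate}. From now on ``orbit'' means a solution of this kind.

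\subsection{Properties of Periodic Orbits}

For $0<x<\pi$ let
\be\label{eq:FR}
F_u(x)=\frac{x-u(1-\cos x)}{\sin x},\qquad
R(x)=\min\{F_u(x),\,F_{-u}(\pi-x)\}.
\ee
Put $b=\frac\pi2+u$. Since $F_u(x)-F_{-u}(\pi-x)=2(x-b)/\sin x$, the minimum is given by the first term for $x\leq b$ and by the second for $x\geq b$. In particular $R\to1$ at both ends of $(0,\pi)$.

\begin{prop}\label{prop:profile}
Let $q=c\cos(2\pi\alpha)$. An orbit with phase $\alpha$ exists if and only if
\be\label{eq:cond}
c\sin(2\pi\alpha)=\sigma u\qquad\text{and}\qquad q+\sigma R\geq0\ \text{ on }(0,\pi).
\ee
It is then unique, satisfies $h'(\alpha)=q+\sigma$, and is given by
\be\label{eq:profile}
2\pi h\Bigl(\alpha+\frac{x}{2\pi}\Bigr)=\bigl(q+\sigma R(x)\bigr)\sin x,\qquad 0<x<\pi.
\ee
\end{prop}

\begin{proof}
Write $x=2\pi(t-\alpha)$. An orbit has $\sign h(t)=\sign\sin x$ almost everywhere. As $2\pi\tau=m\pi+b$, the feedback term is then $\sigma\sign(b-x)$ for almost all $x\in(0,\pi)$. Integrating from $x=0$ gives
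\[
2\pi h(t)=\sigma\min\{x,2b-x\}+q\sin x-c\sin(2\pi\alpha)(1-\cos x).
\]
This vanishes at $x=\pi$ exactly when $c\sin(2\pi\alpha)=\sigma u$, in which case it equals \eqref{eq:profile}. So \eqref{eq:cond} is necessary. Conversely, if \eqref{eq:cond} holds then \eqref{eq:profile} is non-negative. It has finitely many zeros, because each of its two pieces is a sinusoid plus a non-constant linear function. Its extension by $h(t+\frac12)=-h(t)$ therefore has the sign pattern used above, and solves \eqref{eq:ps}. Finally, the feedback term equals $\sigma$ almost everywhere near $t=\alpha$, so $h'(\alpha)=q+\sigma$.
\end{proof}

\subsection{Region of existence}

For a fixed delay we label the orbits by $q$. The forcing strength and the phase are recovered from $ce^{2\pi i\alpha}=q+i\sigma u$. Thus
\be\label{eq:cq}
c^2=q^2+u^2,
\ee
and $\alpha\in[-\frac14,\frac14]\pmod 1$ if and only if $q\geq0$. The advantage of this label is that $R$ does not depend on it. By \eqref{eq:cond}, the orbit exists if and only if
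\be\label{eq:qstar}
q\geq q_*:=\sup_{(0,\pi)}(-\sigma R).
\ee
The limits of $R$ at the endpoints show that $q_*\geq-\sigma$. Hence for $q>q_*$ the orbit has no degenerate zeros and $h'(\alpha)>0$.

To describe $q_*$, let $\hat u\approx1.3801$ be the solution in $(1,\frac\pi2)$ of
\be\label{eq:uhat}
u+r-\arctan r=\frac\pi2,\qquad r=\sqrt{u^2-1}.
\ee
It exists and is unique, since on $[1,\frac\pi2]$ the left-hand side increases strictly from $1$ to a value above $\frac\pi2$.

\begin{thm}\label{thm:exist}
If $m$ is odd, then $q_*=(\frac\pi2-u\sin u)/\cos u$ and $1<q_*<2$. If $m$ is even, then $q_*<1$ and $\sign q_*=\sign(|u|-\hat u)$.
\end{thm}

The proof is in Appendix~\ref{sec:pf:exist}. If $q_*\geq0$, then $q_*>-\sigma$ for either parity, so the supremum in \eqref{eq:qstar} is attained and the orbit with $q=q_*$ has a degenerate zero. The orbits with phase in $[-\frac14,\frac14]$ and no degenerate zeros are therefore exactly those with
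\be\label{eq:class}
q\geq0\quad\text{and}\quad q>q_*.
\ee

The number $\hat\theta=\frac14+\hat u/(2\pi)\approx0.4696$ is the constant of the same name in \cite{BH}. There it is defined as the solution $\theta\in[\frac14,\frac12]$ of
\[
u\sin r+r\cos(2\pi\theta)=\sin(2\pi\theta),\qquad u=2\pi\theta-\tfrac\pi2,\quad r=\sqrt{u^2-1}.
\]
This says $u\sin r=\cos u+r\sin u$, that is, $\cos(\frac\pi2-r)=\cos(u-\arctan r)$. Both angles lie in $[0,\frac\pi2]$, so the equation is equivalent to \eqref{eq:uhat}.

\section{Stability of 1:1-periodic orbits}\label{sec:stab}

\subsection{The stability boundary of the psGZT model}

Fix an orbit $h$ with $q>q_*$. Then $f'(2\pi\alpha)=q+\sigma>0$, so \eqref{eq:rec} can be solved locally for $\phi_{n+1}$. This defines a smooth map
\[
M:\Phi_n\mapsto\Phi_{n+1},\qquad \Phi_n=(\phi_{n-m},\dots,\phi_n)\in\R^{m+1},
\]
near its fixed point $\Phi_*=(2\pi\alpha,\dots,2\pi\alpha)$. The next result shows that $M$ captures the dynamics near $h$. Thus $M^2$ is the return map over one period, and the \emph{Floquet multipliers} are the eigenvalues of $DM(\Phi_*)^2$. Stability of $h$ refers to the supremum norm on initial functions.

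\begin{prop}\label{prop:map}
The orbit $h$ is stable, asymptotically stable or unstable exactly when the fixed point $\Phi_*$ of $M$ is. Its Floquet multipliers are $\lambda=\mu^2$, where $\mu$ runs over the roots of
\be\label{eq:char}
\mu^m(1-\mu)=a,\qquad a=\frac{2}{q+\sigma}.
\ee
\end{prop}

\begin{proof}
Call a solution $\widetilde h$ \emph{$\epsilon$-close at $t_0$} if $|\widetilde h(t_0)-h(t_0)|\leq\epsilon$ and, on $[t_0-\tau,t_0]$, the signs of $\widetilde h$ and $h$ agree except within $\epsilon$ of the zeros of $h$. These zeros are simple, so a bound $|\widetilde h-h|\leq\epsilon$ on $[t_0-\tau,t_0]$ makes $\widetilde h$ $\cO(\epsilon)$-close at $t_0$.

Suppose that $\widetilde h$ is $\epsilon$-close at $t_0$, with $\epsilon$ small. On $[t_0,t_0+\tau]$ the derivative of $\widetilde h-h$ is bounded by $2$, and vanishes except within $\epsilon$ of the corners $\alpha+\tau+j/2$ of $h$. Hence $\widetilde h-h=\cO(\epsilon)$ there and, by repetition, on $[t_0,t_0+L]$ for any fixed $L$, uniformly in $t_0$. No corner is a zero of $h$, because $2\tau\notin\N$. So on this interval $\widetilde h-h$ is constant near each zero of $h$, and the zeros of $\widetilde h$ are simple, of the form $z_j=\alpha+j/2+\cO(\epsilon)$ with consecutive indices $j$. As $m/2<\tau<(m+1)/2$, zeros of this form are spaced as Proposition~\ref{prop:rec} requires.

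It follows that an initial function within $\epsilon$ of $h$ produces, after a bounded time, a vector $\Phi_n=\Phi_*+\cO(\epsilon)$ which describes its sign on $[z_n-\tau,z_n]$. In turn, a solution described by $\Phi_n$, with $\delta=|\Phi_n-\Phi_*|$ small, is $\cO(\delta)$-close at $z_n$. Hence it is next described by $\Phi_{n+1}=M(\Phi_n)$, and $\widetilde h-h=\cO(\delta)$ on $[z_n,z_{n+1}]$. Moreover, every such $\Phi_n$ comes from an initial function within $\cO(\delta)$ of $h$, namely $h$ composed with a piecewise linear change of time. These three facts transfer stability and convergence in both directions.

The linearization of \eqref{eq:rec} is $(q+\sigma)(y_{n+1}+y_n)=2\sigma y_{n-m}$. So $DM(\Phi_*)$ has characteristic equation $\nu^m(\nu+1)=\sigma a$, which is \eqref{eq:char} with $\mu=-\nu$.
\end{proof}

The following is the criterion of Levin and May \cite{LM}, together with the direction of crossing.

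\begin{prop}\label{prop:roots}
Let $m\geq1$, $\omega=\pi/(2m+1)$ and $a_*=2\sin(\omega/2)$. All roots of $\mu^m(1-\mu)=a$ lie inside the unit circle if $0<a<a_*$, and at least two lie outside it if $a>a_*$. As $a$ increases through $a_*$, two simple roots cross the circle outwards at $e^{\pm i\omega}$ with nonzero speed, while the others stay inside.
\end{prop}

\begin{proof}
The polynomial $Q(\mu)=\mu^m(1-\mu)$ maps the unit circle to the closed curve
\[
Q(e^{ix})=2\sin(x/2)\,e^{i((2m+1)x-\pi)/2},\qquad 0\leq x\leq2\pi.
\]
This curve crosses the positive real axis exactly $m+1$ times, always anticlockwise. The crossings occur for $x_j=(4j+1)\omega$, $0\leq j\leq m$, at the points $a_j=2\sin(x_j/2)$. If $a>0$ is none of the $a_j$, the winding number about $a$ is the number of crossings to the right of $a$. By the argument principle this counts the roots inside the circle. Since $Q$ has degree $m+1$,
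\be\label{eq:count}
\#\{\text{roots with }|\mu|>1\}=\#\{j:a_j<a\}.
\ee
At a root on the circle,
\[
\frac{\mu Q'(\mu)}{Q(\mu)}=m+\frac{\mu}{\mu-1}
\]
has real part $m+\frac12>0$. The root is therefore simple, and the reciprocal $d\log\mu/d\log a$ also has positive real part. So the root moves outwards as $a$ increases, and \eqref{eq:count} holds for $a=a_j$ as well. Finally, the smallest of the $a_j$ is $a_*$, attained only at $x_0=\omega$ and $x_m=2\pi-\omega$.
\end{proof}

We can now state the main result, which is \cite[Theorem~4.5]{BH} with the behaviour on each side of the bifurcation curves made explicit.

\begin{thm}\label{thm:main}
Let $2\tau\notin\N$, and let $m,\sigma,u$ be given by \eqref{eq:mu}. For each $c$, equation \eqref{eq:ps} has at most one symmetric 1:1-periodic orbit $h_c$ with phase $\alpha\in[-\frac14,\frac14]\pmod1$ and no degenerate zeros.
\begin{enumerate}
\item[(a)] Let $\tau>\frac12$, and define the curve $\mathbf T$ by $c=c_T>0$, where
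\be\label{eq:T}
c_T^2=\Bigl(\csc\frac{\pi}{2(2m+1)}-\sigma\Bigr)^2+u^2.
\ee
Then $h_c$ exists for all $c$ in an open interval containing $[c_T,\infty)$. It is asymptotically stable for $c>c_T$, and unstable whenever it exists with $c<c_T$. On $\mathbf T$ it undergoes a torus bifurcation: a simple pair of multipliers $e^{\pm2\pi i\rho}$ crosses the unit circle transversally, all the others lie inside, and the rotation number is
\be\label{eq:rho}
\rho=\frac1{2m+1}.
\ee
\item[(b)] Let $\tau\in[\frac12-\hat\theta,\hat\theta]$, and define the curve $\mathbf{SN}$ by $c^2=u^2$. Then $h_c$ exists and is asymptotically stable for every $c>|u|$, and its multiplier tends to $1$ as $c\downarrow|u|$. There is no symmetric 1:1-periodic orbit for $c<|u|$. Along the arcs $0<|u|<\hat u$, whose closure is $\mathbf{SN}$, the orbit merges with an unstable orbit of phase $\frac12-\alpha$ in a nondegenerate saddle-node bifurcation.
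\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{sec:pf:main}. As in \cite{BH}, a torus bifurcation means the crossing of a complex pair of multipliers; no normal form coefficient is asserted. The three points of $\mathbf{SN}$ outside the open arcs are necessarily limiting cases. At the vertex $u=0$ the forcing vanishes. At the two ends $|u|=\hat u$ we have $q_*=0$, so the unstable branch has shrunk to the fold orbit, which has a degenerate zero.

\subsection{Comparison with Earlier Formulas}

Write $\tau=k+\theta$ with $k$ an integer. If $\theta\in(0,\frac12)$, then $2m+1=4k+1$, $\sigma=1$ and $u=\pi(2\theta-\frac12)$. If $\theta\in(\frac12,1)$, then $2m+1=4k+3$, $\sigma=-1$ and $u=-\pi(\frac32-2\theta)$. These substitutions turn \eqref{eq:T} and \eqref{eq:rho} into the two cases stated in \cite[Theorem~4.5]{BH}.

The multipliers also agree. With $P(\mu)=\mu^{m+1}-\mu^m+a$ and $\lambda=\mu^2$, we have
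\[
-\sigma P(\mu)P(-\mu)=(\lambda-1)\lambda^m+2a\lambda^{\lceil m/2\rceil}-\sigma a^2.
\]
Since $a=2/h'(\alpha)$, the right-hand side is the polynomial $\Delta_{m+1}$ of \cite[Theorem~4.2]{BH}, whose roots are the nontrivial multipliers there. This factorization explains why the trigonometric elimination can be avoided.

For square-wave forcing, the matrix of the half-period map in \cite{RKA} is $DM(\Phi_*)$ with $q$ replaced by the forcing amplitude. So, for linear stability, a sinusoid of amplitude $c$ acts as a square wave of amplitude $\sqrt{c^2-u^2}$. This accounts for the observation in \cite{BH} that the two torus curves touch where $u=0$.

\section{Summary}

We have rederived the torus and fold curves of the psGZT model from the profile \eqref{eq:profile}, the recurrence \eqref{eq:rec} and the count \eqref{eq:count}. In terms of $q=c\cos(2\pi\alpha)$, existence and stability are both threshold conditions. The orbit exists for $q\geq q_*$, and for $q>q_*$ its multipliers lie inside the unit circle exactly when $q+\sigma>\csc(\pi/(4m+2))$. The stability boundary comes from comparing the two thresholds. Delays with $2\tau\in\N$, for which the corners of the orbit fall on its zeros, lie outside both the original theorem and this proof.

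\appendix
\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{sec:pf:exist}

The function
\[
N(x)=F_u'(x)\sin^2x=\sin x-x\cos x-u(1-\cos x)
\]
satisfies $N(0)=0$, $N(\pi)=\pi-2u>0$ and $N'(x)=(x-u)\sin x$. Hence $F_u$ increases on $(0,\pi)$ if $u\leq0$. If $u>0$, it decreases up to the unique zero $\xi\in(0,\pi)$ of $N$ and then increases.

\medskip\noindent\textbf{Case $m$ odd.} Here $q_*=\sup R$. By the above, $R$ has no local maximum in $(0,b)$ or $(b,\pi)$, so
\[
q_*=\max\{1,R(b)\},\qquad R(b)=\frac{\frac\pi2-u\sin u}{\cos u}.
\]
It remains to check that $1<R(b)<2$, that is,
\[
\cos u+u\sin u<\tfrac\pi2<2\cos u+u\sin u.
\]
Both outer expressions are even in $u$ and equal $\frac\pi2$ at $u=\frac\pi2$. On $(0,\frac\pi2)$ their derivatives are $u\cos u>0$ and $u\cos u-\sin u<0$, respectively, which gives the inequalities.

\medskip\noindent\textbf{Case $m$ even.} Since $F_u$ decreases with $u$, we have $q_*=-\inf R=-\inf F_{|u|}$, and we may take $u\geq0$. If $u=0$, then $q_*=-1$. If $u>0$, then $N(\xi)=0$ gives
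\[
q_*=-F_u(\xi)=1-\xi\cot(\xi/2)<1.
\]
Because $F_u$ has limits $1$ and $+\infty$ at the endpoints, the sign of its infimum is decided by its numerator $g(x)=x-u(1-\cos x)$, which is positive near both ends of $(0,\pi)$. We have $g'(x)=1-u\sin x$. If $u\leq1$, then $g$ is positive on $(0,\pi)$ and $q_*<0$. If $u>1$, the only local minimum of $g$ in $(0,\pi)$ is at $\frac\pi2+\arctan r$, where $r=\sqrt{u^2-1}$. Its value there is
\[
\tfrac\pi2+\arctan r-u-r,
\]
which by \eqref{eq:uhat} has the sign of $\hat u-u$. Thus $\sign q_*=\sign(u-\hat u)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf:main}

By \eqref{eq:cq} and \eqref{eq:class}, $h_c$ is the orbit with $q=\sqrt{c^2-u^2}$, and it exists exactly when $c\geq|u|$ and $q>q_*$. Proposition~\ref{prop:map} then applies to it.

\medskip\noindent\textbf{(a)} Here $m\geq1$. The coefficient $a=2/(q+\sigma)$ has negative derivative with respect to $c$ for $q>0$, and equals $a_*$ when $q$ equals
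\[
q_T=\csc\frac{\pi}{2(2m+1)}-\sigma,
\]
that is, when $c=c_T$. For $m=1$ we have $q_T=3$, and for $m\geq2$ we have $q_T\geq\csc\frac\pi{10}-1>\frac{10}\pi-1>2$. Theorem~\ref{thm:exist} gives $q_*<2$, so $h_c$ exists on an open interval containing $[c_T,\infty)$. The remaining assertions follow from Propositions~\ref{prop:map} and~\ref{prop:roots}, since the critical multipliers are $(e^{\pm i\omega})^2=e^{\pm2\pi i/(2m+1)}$.

\medskip\noindent\textbf{(b)} Here $m=0$, $\sigma=1$ and $|u|\leq\hat u$, so $-1\leq q_*\leq0$. Thus $h_c$ exists for all $c>|u|$, while \eqref{eq:cq} excludes any orbit for $c<|u|$. For $q>q_*$, equation \eqref{eq:char} gives the single multiplier
\[
\lambda=\Bigl(\frac{1-q}{1+q}\Bigr)^2.
\]
It is less than $1$ for $q>0$, tends to $1$ as $q\to0$, and exceeds $1$ for $q<0$.

If $0<|u|<\hat u$, then $q_*<0$. So for $c$ slightly above $|u|$ both orbits $q=\pm\sqrt{c^2-u^2}$ exist, with phases $\alpha$ and $\frac12-\alpha$. The first is stable, the second is unstable, and they merge at $c=|u|$. To check nondegeneracy, put $\phi_n=\sign(u)(\frac\pi2+y_n)$ and $\gamma=c-|u|$ in \eqref{eq:rec}. This gives
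\[
y_{n+1}-y_n=2|u|-c(\cos y_n+\cos y_{n+1})
=-2\gamma+|u|\,y_n^2+\cO\bigl(\gamma^2+|\gamma y_n|+|y_n|^3\bigr).
\]
The coefficients of $\gamma$ and $y_n^2$ are nonzero, so the saddle-node is nondegenerate.\hfill$\square$

\end{document}
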